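\documentclass[reqno]{llncs}

\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\CWP}{\mathsf{CWP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\coRNC}{\mathsf{coRNC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\ModL}[1]{\mathsf{Mod}_{#1}\mathsf{L}}
\newcommand{\coModL}[1]{\mathsf{coMod}_{#1}\mathsf{L}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Parallel Identity Testing for Circuits with Powering Gates and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
K\"onig and Lohrey showed that identity testing for skew circuits with binary encoded
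powers of variables is in $\coRNC^2$ over $\ZZ$ and over small prime fields, and they left
composite moduli open. Both parts of their theorem are strengthened. (i) The $\coRNC^2$ bound
is proved over $\ZZ_n$ for every binary encoded $n$ with polynomially bounded prime factors.
It holds for circuits of polynomial formal degree that may raise arbitrary intermediate results,
and even matrices of them, to binary encoded powers, with any constant depth of nesting.
(ii) Over $\ZZ$, the bound is extended to sums of products of big powers of primitive
polynomials. As applications, the compressed word problem is placed in $\coRNC^2$ for all wreath
products of two finitely generated abelian groups and for all finitely generated solvable linear
groups in positive characteristic.
\end{abstract}

\section{Introduction}

In \emph{polynomial identity testing} (PIT) one has to decide whether a given arithmetic circuit
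computes the zero polynomial. The problem lies in $\coRP$ over $\ZZ$ and over prime fields
\cite{IbMo83}, and also over $\ZZ_n$ for composite $n$ \cite{AgBi03}. A deterministic polynomial
time algorithm would imply circuit lower bounds \cite{KaIm04}. Since PIT is $\Ptime$-hard, fast
parallel algorithms can be expected only for restricted circuits.

K\"onig and Lohrey \cite{KoLo} found such a restriction that still permits exponential degree.
In their \emph{powerful skew circuits}, each multiplication has an operand that is a constant or a
power $x^N$ of a variable, with $N$ written in binary. Their main theorem puts PIT for these circuits
into $\coRNC^2$ over $\ZZ$ and over $\FF_p$ for a unary encoded prime $p$. Balaji, Perifel,
Shirmohammadi, and Worrell \cite{BPSW} later obtained a randomized $\NC$-algorithm over $\ZZ$ that
replaces skewness by polynomial formal degree. It evaluates the circuit numerically at complex roots
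of unity, and its big powers are again powers of a variable. The case of $\ZZ_n$ for composite $n$ is
the first open problem in \cite{KoLo}. The obstacle named there is that the parallel powering
algorithm of Fich and Tompa \cite{FiTo88} needs prime characteristic. We know of no solution in
the literature, even for $n=4$.

In this paper we solve that problem, and we also remove the restriction to powers of variables.
Our circuits have \emph{powering gates}, which raise a previously computed polynomial, or a matrix of
such polynomials, to a binary encoded power. We require polynomial formal degree, where a powering
gate counts as an input, and a constant bound on the nesting of powering gates. Our main result
(Theorem~\ref{thm-main}) is that PIT for these circuits over $\ZZ_n$ belongs to $\coRNC^2$. The
modulus may be part of the input in binary, provided that its prime factors are polynomially bounded.
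This includes all unary encoded moduli and exponentially large ones such as $2^k$. For skew circuits
and fixed $n$ we determine the complexity up to randomization: the problem is complete for the
subclass $\coModL{n}$ of $\NC^2$ under randomized logspace reductions (Theorem~\ref{thm-mod}).

The main tool is an $\NC^2$-algorithm for big powers of matrices modulo $p^k$. The case $k=1$ follows
from \cite{FiTo88}, and powers of integers were treated by von zur Gathen \cite{vzG87} and Zeugmann
\cite{Zeu92}. Modulo $p^k$, taking $p$-th powers is no longer a linear map. We use the linear
substitution $x \mapsto x^p$ instead, in a quotient ring chosen so that the substitution is well
defined. The congruence behind this step occurs in dual form, for the Cartier operator, in work of
Beukers \cite{Beu}.

Exponentially large moduli also lead to a stronger theorem over $\ZZ$. We show that identities
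$\sum_i P_i \prod_j f_j^{N_{i,j}} = 0$ can be tested in $\coRNC^2$, where the $N_{i,j}$ are binary
encoded, the $P_i$ and $f_j$ are given by circuits as in \cite{KoLo} or \cite{BPSW}, and each $f_j$
has coprime coefficients (Theorem~\ref{thm-Z}). The algorithms in \cite{BPSW,KoLo} need coefficients
with polynomially many bits, which already fails for $(x+1)^N$. We prove that the \emph{greatest common
divisor} of the coefficients of such a sum still has polynomially many bits. The proof uses Wronskians,
which have been applied to sums of products of powers to bound the number of real roots \cite{KPT} and
the order of vanishing at a point \cite{CGKPS}. We adapt that method to divisibility by integers.

Our applications concern the compressed word problem $\CWP(G)$ of a finitely generated (f.g.) group
$G$. By \cite{KoLo}, $\CWP(A \wr \ZZ^v)$ is in $\coRNC^2$ if $A$ is a finite product of copies of $\ZZ$
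and of cyclic groups of prime order. For an arbitrary f.g.\ abelian group $A$, the bound in \cite{KoLo}
and in the later papers \cite{BFLW,LoWe19} is $\coRP$. We obtain $\coRNC^2$ for all of these groups,
and also for every f.g.\ solvable linear group over a field of positive characteristic. The general
bound for f.g.\ linear groups is $\coRP$ \cite[Theorem~4.15]{Loh14}.

\section{Background from complexity theory}

By $\NC^i$ we mean logspace-uniform Boolean circuits of bounded fan-in, polynomial size, and depth
$O(\log^i s)$ on inputs of length $s$. A problem is in $\coRNC^i$ if such circuits, supplied with
polynomially many random bits, always accept a positive instance and accept a negative instance with
probability at most $1/2$. Restrictions on the instances of a problem are understood as promises.
Logarithms have base $2$. We use the following facts about arithmetic.

\begin{proposition}\label{prop-arith}
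Let integers be written in binary and polynomials as lists of all their coefficients.
\begin{enumerate}[(i)]
\item Iterated sums, iterated products, and division with remainder in $\ZZ$ and in $\ZZ[x]$ (with a
monic divisor) are computable in $\NC^1$, and hence in logspace \cite{Ebe89,HAB02}.
\item Iterated products and characteristic polynomials of integer matrices are computable in $\NC^2$.
Over every commutative ring, the characteristic polynomial is obtained by a constant number of stages
of iterated matrix products \cite{Ber84}.
\end{enumerate}
The same bounds hold modulo a binary encoded number, by reducing the result.
\end{proposition}
A function is in $\#\mathsf{L}$ if it counts the accepting paths of a nondeterministic logspace
machine with a polynomial time bound. The class $\coModL{n}$ consists of the languages
$\{w \mid f(w) \equiv 0 \bmod n\}$ with $f \in \#\mathsf{L}$, and $\ModL{n}$ consists of their
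complements. Both are contained in $\NC^2$. For a prime $p$ and fixed $k \geq 1$ one has
$\ModL{p^k} = \ModL{p} = \coModL{p}$ \cite{BDHM92}, and this class is closed under logspace Turing
reductions \cite{HRV00}.

\section{Polynomials and circuits}

Let $R$ be $\ZZ$ or $\ZZ_n$. A \emph{powering circuit} $\cC$ over $R$ is a sequence of gates
$A_1, \ldots, A_g$. Each gate has a right-hand side of one of the following forms:
\begin{itemize}
\item a binary encoded constant from $R$ or a variable $x_i$ (\emph{input gate}),
\item $B + C$ or $B \times C$ for earlier gates $B, C$ (\emph{addition} or \emph{multiplication gate}),
\item $M^N[i,j]$, where $M$ is a square matrix of earlier gates, $(i,j)$ is a position in $M$, and
$N \geq 1$ is binary encoded (\emph{powering gate}).
\end{itemize}
For a $(1 \times 1)$-matrix, the last form is simply a power $B^N$. Every gate $A$ computes a polynomial
$\val(A) \in R[x_1, \ldots, x_v]$, and $\val(\cC) = \val(A_g)$. PIT asks whether all coefficients of
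$\val(\cC)$ vanish.

The \emph{formal degree} $\delta(A)$ is $1$ for input gates and powering gates,
$\max\{\delta(B), \delta(C)\}$ for a gate $B + C$, and $\delta(B) + \delta(C)$ for a gate $B \times C$.
\emph{The encoding of a powering circuit always includes a unary upper bound on the formal degrees of
its gates.} The \emph{power depth} of a gate is the largest number of powering gates on a path that ends
in this gate. The power depth of $\cC$ is the maximum over all gates.

We call $\cC$ a \emph{monomial circuit} if every powering gate has the form $x_i^N$. We call it
\emph{skew} if every multiplication gate has an operand that is an input gate or a powering gate.
In a skew circuit we have $\delta(A_i) \leq i$, so the unary bound is no restriction. The powerful skew
circuits of \cite{KoLo} are the skew monomial circuits. (Sparse polynomials are also allowed as inputs
there, but a multiplication by such an input can be expanded in logspace.) Their power depth is at most $1$.

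For an integer polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients, so
that $\|fg\| \leq \|f\| \cdot \|g\|$. If $f \neq 0$, then the \emph{content} $\cont(f) \geq 1$ is the
greatest common divisor of the coefficients, and $f$ is \emph{primitive} if $\cont(f) = 1$. Gauss's
lemma states that $\cont(fg) = \cont(f)\cont(g)$.

\begin{lemma}\label{lem-size}
Let $A$ be a gate of a powering circuit whose encoding has length at most $s$. Then $\val(A)$ has total
degree at most $2^s$. For a monomial circuit over $\ZZ$ we also have $\|\val(A)\| \leq 2^{2s^2}$.
\end{lemma}

\begin{proof}
Start with the degree bound $1$ and go through the gates in order. A multiplication gate increases the
bound by a factor of at most $2$, and a powering gate by a factor of at most $N$. In both cases the factor
is at most $2^b$, where $b$ is the length of the description of the gate. This gives the first claim.
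In a monomial circuit, induction on $i$ yields $\|\val(A_i)\| \leq 2^{(s+i)\delta(A_i)}$, and both $i$
and $\delta(A_i)$ are at most $s$.
\qed
\end{proof}
Miller, Ramachandran, and Kaltofen \cite{MRK88} showed that a variable-free $(+,\times)$-circuit with
$g$ gates and formal degree $\delta$ over a commutative ring can be evaluated in $O(\log(g\delta))$ phases.
A phase consists of a constant number of matrix products, iterated sums, and entrywise updates on matrices
of dimension $O(g)$. Over the rings in the next statement, a phase is in $\NC^1$ by
Proposition~\ref{prop-arith}(i).

\begin{proposition}[\cite{MRK88}]\label{prop-mrk}
Given $q$ in binary, $r$ in unary, and a variable-free $(+,\times)$-circuit with constants from
$\ZZ_q[y]/(y^r-1)$ and a unary bound on its formal degree, the values of all gates can be computed
in $\NC^2$.
\end{proposition}
Finally, a \emph{smooth modulus} is a binary encoded number $n \geq 2$ together with a unary upper bound
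on its prime factors. Its factorization can be found in logspace by trial division.

\section{PIT for powering circuits over $\ZZ_n$}

We can now state our main theorem.

\begin{theorem}\label{thm-main}
For every fixed $h$, PIT for powering circuits of power depth at most $h$ over $\ZZ_n$ belongs to
$\coRNC^2$. Here $n$ is a smooth modulus that is part of the input.
\end{theorem}
Some bound on the power depth is needed unless $\Ptime \subseteq \coRNC^2$. Indeed, a gate $B^1$ resets
the formal degree, so with unbounded power depth one can express every arithmetic circuit.

The proof combines a random evaluation with the following deterministic result.

\begin{theorem}\label{thm-power}
Given a smooth modulus $n$, a matrix $M \in \Mat_d(\ZZ_n)$, and a binary encoded number $N \geq 1$, one can
compute $M^N$ in $\NC^2$.
\end{theorem}
If $M$ is the matrix of multiplication by $a(x)$ modulo a monic polynomial $f(x)$, then we obtain
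$a(x)^N \bmod f(x)$. Thus Theorem~\ref{thm-power} extends the algorithm of Fich and Tompa from
$\FF_p[x]$ to $\ZZ_n[x]$. It rests on the next lemma; compare \cite[Section~2]{Beu}.

\begin{lemma}\label{lem-frob}
Let $p$ be a prime, $k \geq 1$, $f \in \ZZ_{p^k}[x]$, and $F = f^{2k}$. Then $F(x)$ divides $F(x^p)$ in
$\ZZ_{p^k}[x]$.
\end{lemma}

\begin{proof}
Since $f(x^p) \equiv f(x)^p \bmod p$, we can write $f(x^p) = f(x)^p + p \, g(x)$. As $p^k = 0$, the
binomial theorem gives
$$
F(x^p) = \sum_{i=0}^{k-1} \binom{2k}{i} \, p^i \, g(x)^i \, f(x)^{p(2k-i)} .
$$
In every summand, $p(2k-i) \geq 2k$.
\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm-power}.}
First let the modulus be $q = p^k$. Both $p$ and $k$ are bounded by the input length. Compute the
characteristic polynomial $f \in \ZZ_q[x]$ of $M$ and put $F = f^{2k}$. Since $F$ is monic,
$T = \ZZ_q[x]/(F)$ is a free $\ZZ_q$-module with basis $1, x, \ldots, x^{2kd-1}$. By
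Lemma~\ref{lem-frob}, the substitution $u(x) \mapsto u(x^p)$ maps the ideal $(F)$ into itself. It
therefore induces a $\ZZ_q$-linear map $\varphi : T \to T$, and $\varphi^j(x) = x^{p^j}$ for all
$j \geq 0$.

The matrix $\Phi$ of $\varphi$ has the columns $x^{pi} \bmod F$ for $0 \leq i < 2kd$. These exponents are
polynomially bounded, so $\Phi$ is obtained by division with remainder. Write
$N = \sum_{j=0}^{J} N_j p^j$ with $0 \leq N_j < p$ and $J \leq \log N$. Compute the powers
$\Phi^0, \ldots, \Phi^J$ in parallel and read off $u_j = x^{p^j} \bmod F$. Then
$$
u := x^N \bmod F = \Big( \prod_{j=0}^{J} u_j^{N_j} \Big) \bmod F
$$
is a product of at most $p(J+1)$ polynomials. The Cayley--Hamilton theorem gives $F(M) = 0$, and hence
$M^N = u(M)$. Since $\deg u < 2kd$, this last expression involves only small powers of $M$. We have used a
constant number of stages, each covered by Proposition~\ref{prop-arith}.

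For general $n$, compute $M_q = M^N \bmod q$ for all maximal prime powers $q = p^k$ dividing $n$. The inverse
$c_q$ of $n/q$ modulo $q$ equals $(n/q)^{2p^{k-1}(p-1)-1} \bmod q$, so it is given by the case $d = 1$ above.
Then $M^N = \sum_q c_q (n/q) M_q$ in $\Mat_d(\ZZ_n)$.
\qed

\medskip
\noindent
{\em Proof of Theorem~\ref{thm-main}.}
Let $s$ be the input length and $P = \val(\cC) \in \ZZ_n[x_1, \ldots, x_v]$, where we may assume
$v \leq s$. Put $\ell = 3s$. The algorithm has four steps.

\medskip
\noindent
{\em Step 1.}
Factor $n$. We have $P = 0$ if and only if $P$ vanishes modulo every maximal prime power $q = p^k$
dividing $n$. The remaining steps are carried out for all these $q$ in parallel, with the same random bits,
and we accept if all runs accept.

\medskip
\noindent
{\em Step 2.}
As in \cite{AgBi03}, find the least prime $r$ that does not divide $p \prod_{i=1}^{\ell-1} (p^i - 1)$.
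This product is at most $p^{\ell^2}$ and thus has at most $\ell^2 \log p$ prime divisors. Hence $r$ is
polynomially bounded and can be found in logspace. Let $S = \ZZ_q[y]/(y^r - 1)$.

\medskip
\noindent
{\em Step 3.}
Choose independent random bits $b_{i,j}$ and set $\alpha_i = \sum_{j=0}^{\ell-1} b_{i,j} y^j \in S$ for
$1 \leq i \leq v$.

\medskip
\noindent
{\em Step 4.}
Compute $P(\alpha_1, \ldots, \alpha_v) \in S$ and accept if it is zero. To this end, replace $x_i$ by
$\alpha_i$, give every powering gate the provisional value $0$, and perform $h+1$ rounds of the
following form:
\begin{enumerate}[(a)]
\item Treat the powering gates as inputs with their provisional values, and evaluate all other gates by
Proposition~\ref{prop-mrk}.
\item For all powering gates $M^N[i,j]$ in parallel, compute a new provisional value from the present values
of the gates in $M$.
\end{enumerate}
For (b), replace each element of $S$ by the $(r \times r)$-matrix of multiplication by that element. This
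embeds the ring $\Mat_d(S)$ into $\Mat_{dr}(\ZZ_q)$, where Theorem~\ref{thm-power} applies. By induction on
$i$, all gates of power depth less than $i$ are correct after part (a) of round $i$, and all powering gates
of power depth at most $i$ are correct after part (b). So the output is correct after round $h+1$. Since $h$ is
fixed, the computation is in $\NC^2$.

\medskip
If $P = 0$, then the algorithm always accepts. Otherwise, fix $q = p^k$ such that $P \not\equiv 0 \bmod q$.
Write $P \equiv p^e Q \bmod q$, where $0 \leq e < k$ and $Q$ is an integer polynomial whose reduction
$\overline{Q}$ modulo $p$ is nonzero. By Lemma~\ref{lem-size} we can take $\deg Q \leq 2^s$. Suppose that
the run for $q$ accepts, i.e., $p^e Q(\alpha_1, \ldots, \alpha_v) = 0$ in $S$. Since $S$ is a free
$\ZZ_q$-module and $e < k$, it follows that $Q(\alpha_1, \ldots, \alpha_v) \in pS$.

As $r \neq p$, the algebraic closure of $\FF_p$ contains an element $\zeta$ of order $r$. The ring
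homomorphism $S \to \FF_p(\zeta)$ with $y \mapsto \zeta$ yields
\begin{equation}\label{eq-zero}
\overline{Q}(\alpha_1(\zeta), \ldots, \alpha_v(\zeta)) = 0 .
\end{equation}
The degree of $\zeta$ over $\FF_p$ is the least $i \geq 1$ with $r \mid p^i - 1$, which is at least $\ell$.
Therefore the $\alpha_i(\zeta)$ are independent and uniformly distributed in a set of $2^\ell$ field
elements. By the Schwartz--Zippel lemma, \eqref{eq-zero} holds with probability at most
$2^s / 2^\ell = 2^{-2s}$.
\qed

\medskip
For skew circuits and a fixed modulus, the same algorithm gives a sharper bound, and this bound is optimal up
to the use of randomness. An \emph{addition circuit} has only addition gates and the constants $0$ and $1$.

\begin{theorem}\label{thm-mod}
Fix $n \geq 2$ and $h \geq 0$. Given a skew powering circuit $\cC$ over $\ZZ_n$ of power depth at most $h$ and
encoding length $s$, and a string $\rho \in \{0,1\}^{3s^2}$, one can compute in logspace an addition circuit
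$\cD_\rho$ over $\ZZ_n$ such that:
\begin{enumerate}[(i)]
\item if $\val(\cC) = 0$, then $\val(\cD_\rho) = 0$ for all $\rho$;
\item if $\val(\cC) \neq 0$, then $\val(\cD_\rho) = 0$ for at most a fraction $2^{-2s}$ of all $\rho$.
\end{enumerate}
Moreover, PIT for these circuits is hard for $\coModL{n}$ and belongs to $\coModL{n}/\mathsf{poly}$.
\end{theorem}

\begin{proof}
Let $q = p^k$ be a maximal prime power dividing $n$. Consider an iterated product of matrices with entries in
$\{0, \ldots, q-1\}$. An entry of the product counts paths in a layered multigraph, so it is a
$\#\mathsf{L}$-function $f$. Its residue modulo $q$ is determined by the tests $f + c \equiv 0 \bmod q$ for
$0 \leq c < q$, and these are in $\ModL{p}$. Hence iterated matrix products over $\ZZ_q$ and over $S$ can be
computed in logspace with an oracle from $\ModL{p}$. The proof of Theorem~\ref{thm-power} then shows the
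same for $M^N \bmod q$. (For $q = 2$, the Fich--Tompa algorithm is implemented in this way in \cite{DaJa21}.)

Since $\cC$ is skew, the vector $z$ of gate values in Step 4(a) satisfies a linear system $z = Ez + c$ over $S$.
Here $E$ is strictly lower triangular, and $E$ and $c$ are read off from the circuit and the present values of its
input and powering gates. Thus $z = \sum_{i < g} E^i c$, where $g$ is the number of gates, and this again requires
only iterated matrix products.

Altogether, the run for $q$ with random bits $\rho$ is a composition of a constant number of logspace computations
with an oracle from $\ModL{p}$. By the closure properties of this class, there is $f_p \in \#\mathsf{L}$ such that
the run accepts if and only if $p \mid f_p(\cC, \rho)$. The function $f = \sum_{p \mid n} (n/p) f_p$ is in
$\#\mathsf{L}$, and $n$ divides $f(\cC, \rho)$ if and only if all runs accept. We let $\cD_\rho$ be the addition
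circuit that counts the accepting paths in the time-layered configuration graph of a machine for $f$. This proves
(i) and (ii).

The last construction applies to every function in $\#\mathsf{L}$, which gives hardness. Finally, there are at most
$2^s$ inputs of length $s$, so some $\rho$ is correct for all of them and can serve as advice.
\qed
\end{proof}

\section{PIT for sums of products of powers over $\ZZ$}

In this section we apply Theorem~\ref{thm-main} with a large power of $2$ as the modulus.

\begin{theorem}\label{thm-Z}
The following problem belongs to $\coRNC^2$.

\smallskip
\noindent
Input: Monomial circuits for polynomials $P_1, \ldots, P_t, f_1, \ldots, f_m \in \ZZ[x_1, \ldots, x_v]$, where
$f_1, \ldots, f_m$ are primitive, and binary encoded numbers $N_{i,j} \geq 0$.

\smallskip
\noindent
Question: Is $P = \sum_{i=1}^t P_i \prod_{j=1}^m f_j^{N_{i,j}}$ the zero polynomial?
\end{theorem}
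The integer part of the main theorem of \cite{KoLo} is the case $t = m = 1$, $f_1 = 1$, with a skew circuit for
$P_1$. Note that nothing is assumed about the contents of the $P_i$. The promise on $f_j$ holds, for example,
whenever $f_j$ has a coefficient $\pm 1$.

The coefficients of $P$ may have exponentially many bits. The next lemma shows that they cannot have a large common
divisor. Without primitivity it fails, as the constant polynomial $2^N$ shows.

\begin{lemma}\label{lem-content}
Let $t, m \geq 1$ and let $P = \sum_{i=1}^t P_i \prod_{j=1}^m f_j^{N_{i,j}}$ be nonzero, where
$P_i, f_j \in \ZZ[x]$ and all $f_j$ are primitive. Suppose that $H \geq 2$ is an upper bound for all $N_{i,j}$ and for
the degrees and norms of all $P_i$ and $f_j$. Then
$$
\cont(P) \leq t \cdot t! \cdot B^{t^2}, \quad \text{where } B = 2tmH^{m+2} .
$$
\end{lemma}

\begin{proof}
Put $f = \prod_j f_j$, $g_i = \prod_j f_j^{N_{i,j}}$, and $u_i = P_i g_i$. The derivation
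$D = f \cdot \frac{d}{dx}$ of $\QQ(x)$ maps $\ZZ[x]$ into itself, and its field of constants is $\QQ$. For
$z_1, \ldots, z_e \in \QQ(x)$ let
$$
W(z_1, \ldots, z_e) = \det \big( D^a z_b \big)_{0 \leq a < e, \; 1 \leq b \leq e} .
$$
This Wronskian is nonzero if and only if $z_1, \ldots, z_e$ are linearly independent over $\QQ$
\cite[Lemma~1.12]{vdPS03}.

\medskip
\noindent
{\em Step 1.}
We separate the big powers from the derivatives of the $u_i$. We have $Dg_i = w_i g_i$, where
$w_i = \sum_j N_{i,j} f_j' \cdot (f/f_j) \in \ZZ[x]$. Consequently $D^a u_i = Q_{i,a} \, g_i$ with
$$
Q_{i,0} = P_i, \qquad Q_{i,a+1} = f Q_{i,a}' + w_i Q_{i,a} .
$$
The polynomials $f$ and $w_i$ have degree at most $mH$, so $\deg Q_{i,a} \leq tmH$ for $a < t$. Moreover,
$\|f\| \leq H^m$ and $\|w_i\| \leq mH^{m+2}$. For $a < t$ this gives
$$
\|Q_{i,a+1}\| \leq (tmH^{m+1} + mH^{m+2}) \, \|Q_{i,a}\| \leq B \, \|Q_{i,a}\| ,
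$$
and therefore $\|Q_{i,a}\| \leq HB^a \leq B^t$.

\medskip
\noindent
{\em Step 2.}
We compare $P$ with one of its summands. Let $V$ be the $\QQ$-span of $u_1, \ldots, u_t$, and let $e \leq t$ be its
dimension. Since $0 \neq P \in V$, there is a basis of $V$ of the form $P, u_{i_2}, \ldots, u_{i_e}$. The map
$L(z) = W(z, u_{i_2}, \ldots, u_{i_e})$ is $\QQ$-linear, it vanishes on $u_{i_2}, \ldots, u_{i_e}$, and
$L(P) \neq 0$. Hence $L(u_l) = \mu_l L(P)$ for rational numbers $\mu_1, \ldots, \mu_t$. From $P = \sum_l u_l$ we get
$\sum_l \mu_l = 1$. Fix $l$ with $\mu_l \geq 1/t$.

All entries of the determinant $L(P)$ lie in $\ZZ[x]$, and those in the first column are divisible by the integer
$\cont(P)$. Thus
$$
\cont(P) \leq \cont(L(P)) = \cont(L(u_l)) / \mu_l \leq t \cdot \cont(L(u_l)) .
$$
By Step 1, $L(u_l) = g_l \, g_{i_2} \cdots g_{i_e} \cdot \Delta$, where $\Delta \neq 0$ is the determinant of an
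$(e \times e)$-matrix whose entries are among the $Q_{i,a}$ with $a < t$. The $g_i$ are primitive by Gauss's lemma, and
so $\cont(L(u_l)) = \cont(\Delta) \leq \|\Delta\| \leq t! \cdot B^{t^2}$.
\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm-Z}.}
Let $s$ be the input length, so that $t, m, v \leq s$ and $N_{i,j} \leq 2^s$. By Lemma~\ref{lem-size}, the $P_i$ and
$f_j$ have degree at most $2^s$ and norm at most $2^{2s^2}$. Hence $\deg P \leq 2^s + s2^{2s} < E := 2^{4s}$.

For the analysis only, substitute $x^{E^{i-1}}$ for $x_i$. This substitution is injective on monomials of degree less
than $E$. It therefore preserves the nonzero coefficients of $P$, $P_i$, and $f_j$, and with them the norms and
contents. If $P \neq 0$, then Lemma~\ref{lem-content} applies with $H = 2^{4s^2}$. We get $\log B \leq 15 s^3$ and
$\log \cont(P) \leq 2s^2 + 15s^5 < 18 s^5$. So, with $n = 2^{18s^5}$,
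$$
P = 0 \text{ over } \ZZ \quad \Longleftrightarrow \quad P = 0 \text{ over } \ZZ_n .
$$
The number $n$ is a smooth modulus with polynomially many bits. After omitting the factors with $N_{i,j} = 0$, the
expression for $P$ is a powering circuit of power depth at most $2$ and formal degree at most $2s$. Now apply
Theorem~\ref{thm-main}.
\qed

\section{Circuits over solvable groups}

\subsection{Compressed word problems}

Let $G$ be a group with a finite generating set $\Gamma$ that is closed under inverses. A \emph{straight-line program}
(SLP) over $\Gamma$ is a sequence of variables $A_1, \ldots, A_m$. Each variable $A$ has one rule, which is either
$A \to a$ with $a \in \Gamma$ or $A \to BC$ with earlier variables $B, C$. Thus $A$ derives a single word $\val(A)$. The
problem $\CWP(G)$ is to decide whether $\val(A_m) = 1$ in $G$. The number $|A|_a$ of occurrences of $a$ in $\val(A)$ is the
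value of an addition circuit over $\ZZ$ and can be computed in $\NC^2$.

Replacing generators by fixed words shows that the property $\CWP(G) \in \coRNC^2$ passes to f.g.\ subgroups and to finite
direct products. It also passes to certain finite extensions. This follows from the usual Reidemeister--Schreier rewriting
of SLPs (cf.\ \cite[Theorem~4.4]{Loh14} and \cite{KoLoNil}), and we include the short argument.

\begin{lemma}\label{lem-ext}
Let $G$ be f.g.\ and let $K$ be a normal subgroup such that $G/K$ is finite and solvable. If $\CWP(K)$ is in $\coRNC^2$, then
so is $\CWP(G)$.
\end{lemma}

\begin{proof}
As a subgroup of finite index, $K$ is f.g. Fix a set $T$ of coset representatives with $1 \in T$, and let
$\overline{g} \in T$ represent $g \in G$. The compressed word problem of a finite solvable group is in $\NC^2$
\cite{BMPT97}. So we can compute $\overline{\val(A)}$ for all variables $A$ in $\NC^2$. Reject if
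$\overline{\val(A_m)} \neq 1$. Otherwise introduce, for each $t \in T$ and each $A$, a variable $[t,A]$ for the element
$t \, \val(A) \, (\overline{t \, \val(A)})^{-1}$ of $K$. A rule $A \to BC$ becomes
$[t,A] \to [t,B] \, [\overline{t \, \val(B)}, C]$. For a rule $A \to a$, the variable $[t,A]$ derives a fixed word over the
generators of $K$. Then $[1, A_m]$ has the same value as $A_m$.
\qed
\end{proof}

\subsection{Triangular matrix groups}

In \cite{KoLoNil}, SLPs over unitriangular matrices are translated into circuits of small formal degree. With powering gates
we can also handle a nontrivial diagonal.

\begin{lemma}\label{lem-tri}
Let $n \geq 2$, let $g \in \ZZ_n[x_1, \ldots, x_v]$ be a non-zero-divisor, and let $R$ be a commutative subring of
$\Mat_e(\ZZ_n[x_1, \ldots, x_v, g^{-1}])$. If $G$ is a f.g.\ group of upper triangular matrices in $\mathsf{GL}_d(R)$, then
$\CWP(G)$ belongs to $\coRNC^2$.
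\end{lemma}

\begin{proof}
We view the elements of $G$ as block matrices with $d \times d$ blocks of size $e \times e$. Choose $c \geq 1$ such that
$\tilde{a} = g^c a$ has polynomial entries for every $a \in \Gamma$. For a variable $A$ of the input SLP, let $\tilde{A}$ be
the product of the matrices $\tilde{a}$ along the word $\val(A)$. Then
\begin{equation}\label{eq-group}
\val(A_m) = 1 \text{ in } G \quad \Longleftrightarrow \quad \tilde{A}_m - g^{c \, |\val(A_m)|} \cdot \mathrm{Id} = 0 .
\end{equation}
We construct in $\NC^2$ a circuit of power depth $1$ for the entries of all $\tilde{A}$. Fix circuits without powering gates for
$g$ and for the entries of the $\tilde{a}$, and let the constant $\gamma \geq |\Gamma|$ bound their formal degrees. Since $R$ is
commutative, the diagonal blocks are
$$
\tilde{A}[i,i] = \prod_{a \in \Gamma, \; |A|_a > 0} \tilde{a}[i,i]^{\,|A|_a} .
$$
We compute them directly from this formula with powering gates. Their entries then have formal degree at most $\gamma$. For $i < j$
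we use $\tilde{A}[i,j] = \tilde{a}[i,j]$ if $A \to a$, and
$$
\tilde{A}[i,j] = \sum_{l=i}^{j} \tilde{B}[i,l] \, \tilde{C}[l,j] \quad \text{if } A \to BC .
$$
By induction on $\tau$, the entries of $\tilde{A}_\tau[i,j]$ have formal degree at most $\gamma \tau (j-i)$. Indeed, the summands with
$l \in \{i,j\}$ have formal degree at most $\gamma + \gamma(\tau-1)(j-i)$, and the others have formal degree at most
$\gamma(\tau-1)(j-i)$. So $\gamma m d$ bounds all formal degrees, and Theorem~\ref{thm-main} applies to each of the $(de)^2$ entries in
\eqref{eq-group}.
\qed
\end{proof}

\subsection{Wreath products and linear groups}

Recall that the wreath product $A \wr H$ is the semidirect product $(\bigoplus_{H} A) \rtimes H$, where $H$ permutes the summands by left
multiplication. The next theorem answers the question from \cite{KoLo} whether the left factor can be an arbitrary f.g.\ abelian group.

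\begin{theorem}\label{thm-wreath}
Let $A$ be f.g.\ abelian, and let $H$ be a f.g.\ solvable group with an abelian subgroup of finite index. Then $\CWP(A \wr H)$ belongs to
$\coRNC^2$.
\end{theorem}

\begin{proof}
The group $H$ has a normal subgroup $K \cong \ZZ^v$ of some finite index $m$. The preimage of $K$ in $A \wr H$ is normal with the finite
solvable quotient $H/K$. It is isomorphic to $A^m \wr \ZZ^v$, because $K$ acts freely on $H$ with $m$ orbits. By Lemma~\ref{lem-ext} it
suffices to treat this group. Decomposing $A^m$ into cyclic factors embeds it into a finite direct product of groups $\ZZ \wr \ZZ^v$ and
$\ZZ_n \wr \ZZ^v$. It is shown in \cite{KoLo} that $\CWP(\ZZ \wr \ZZ^v)$ is in $\coRNC^2$. The group $\ZZ_n \wr \ZZ^v$ is isomorphic to the
group of all matrices
$$
\begin{pmatrix} x_1^{z_1} \cdots x_v^{z_v} & \; f \\ 0 & \; 1 \end{pmatrix}, \qquad
z_1, \ldots, z_v \in \ZZ, \quad f \in \ZZ_n[x_1^{\pm 1}, \ldots, x_v^{\pm 1}] .
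$$
Hence Lemma~\ref{lem-tri} applies with $e = 1$ and $g = x_1 \cdots x_v$.
\qed
\end{proof}
For non-abelian $G$, the problem $\CWP(G \wr \ZZ)$ is $\coNP$-hard \cite[Theorem~4.21]{Loh14}. We thus obtain a dichotomy.

\begin{corollary}
Let $G$ be a f.g.\ group. Then $\CWP(G \wr \ZZ)$ is in $\coRNC^2$ if $G$ is abelian, and it is $\coNP$-hard otherwise.
\end{corollary}
Our last result uses powers of matrices, which represent the powers of algebraic functions that occur as eigenvalues.

\begin{theorem}\label{thm-linear}
Let $G$ be a f.g.\ solvable linear group over a field of characteristic $p > 0$. Then $\CWP(G)$ belongs to $\coRNC^2$.
\end{theorem}

\begin{proof}
By the Lie--Kolchin--Mal'cev theorem \cite[Theorem~3.6]{Weh73}, $G$ has a normal subgroup $K$ of finite index that is conjugate, over the
algebraic closure of the field, to a group of upper triangular matrices. By Lemma~\ref{lem-ext} it suffices to treat this triangular group.
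It is f.g., so its entries lie in a f.g.\ field. Such a field is an extension of some finite degree $e$ of a rational function field
$\FF_p(x_1, \ldots, x_v)$, and the regular representation embeds it into $\Mat_e(\FF_p(x_1, \ldots, x_v))$. Let $R$ be the commutative ring
generated by the images of the entries of the generators of $K$ and of their inverses. Let $g$ be a common denominator of these finitely many
images. Now Lemma~\ref{lem-tri} applies.
\qed
\end{proof}
Solvability cannot be omitted from Theorem~\ref{thm-wreath} or Theorem~\ref{thm-linear} unless $\Ptime \subseteq \coRNC^2$, since every finite
non-solvable group has a $\Ptime$-complete compressed word problem \cite{BMPT97}.

\section{Open problems}

Theorem~\ref{thm-main} does not cover binary encoded moduli with large prime factors. For powering circuits, such an extension would include the
verification of congruences $a^N \equiv b \bmod n$, for which no randomized $\NC$-algorithm is known. For monomial circuits the question may be easier.
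Over $\ZZ$, we do not know whether primitivity can be dropped from Theorem~\ref{thm-Z}. Doing so would require a parallel zero test for integers of the form
$\sum_i c_i \prod_j a_j^{N_{i,j}}$. Finally, we ask whether Theorem~\ref{thm-linear} holds in characteristic zero. A first case to consider is the
Baumslag--Solitar group $\mathsf{BS}(1,2)$.

\end{document}
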